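# Homogenization of $L^\infty$ variational problems without convexity, with rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Souganidis homogenized absolute minimizers of $\operatorname{ess\,sup}H(Du,x/\varepsilon,\omega)$ for stationary ergodic Hamiltonians that are convex in the gradient and continuous in space. We remove both assumptions. To identify the limit, we extend the comparison principle for absolute minimizers from convex Hamiltonians to quasiconvex ones whose sublevel sets form a rectifiable curve. For homogeneous Hamiltonians, we show that absolute minimizers depend $1/3$-Hölder continuously on the intrinsic distance, and that this exponent is sharp. This gives the homogenization rate $\varepsilon^{1/3}$ in periodic media and $(\varepsilon|\log\varepsilon|)^{1/6}$ under finite range of dependence.

## 1. Introduction

Throughout, $U\subset\mathbb R^n$ is an arbitrary bounded open set. A locally Lipschitz function $u$ on $U$ is an *absolute subminimizer* for $H=H(p,y)$ if
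$$\operatorname*{ess\,sup}_V H(Du,\cdot)\le \operatorname*{ess\,sup}_V H(Dv,\cdot)$$
whenever $V\Subset U$ is open and $v\le u$ is Lipschitz on $\overline V$ with $v=u$ on $\partial V$. *Absolute superminimizers* are defined with $v\ge u$, and *absolute minimizers* are both. *Quasiconvex* means having convex sublevel sets.

### 1.1 Previous results

**Homogenization.** Armstrong and Souganidis [AS] treat stationary ergodic $H$ that are coercive, convex in $p$, and bounded and uniformly continuous in $(p,y)$ for bounded $p$. Put $H^\varepsilon(p,x)=H(p,x/\varepsilon,\omega)$. Their Theorem 1 says that upper limits of absolute subminimizers for $H^\varepsilon$ are absolute subminimizers for a deterministic $\overline H$. Their Theorem 2 gives convergence for the Dirichlet problem in smooth domains when $\operatorname{argmin}\overline H$ has empty interior.

To my knowledge these are still the strongest homogenization theorems for absolute minimizers in random media. Related work covers stability under $\Gamma$-convergence for quasiconvex functionals [CD], periodic $\Gamma$-limits [BGP, DEZ], and first-order equations with continuous quasiconvex Hamiltonians [AS2].

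**Uniqueness.** Jensen's theorem [J] was extended to $C^2$ convex Hamiltonians in [JWY]. It was extended in [ACJS] to all coercive convex $H(p)$ whose minimum set has empty interior, and in [MWZ] to a class of convex $H(p,x)$.

**Rates.** I know of no rate for this homogenization problem, even in periodic media. The closest results concern the graph infinity Laplacian. The estimates of Bungert, Calder and Roith [BCR1] turn an additive distance error $h$ into an error $h^{1/5}$. For Poisson clouds at the connectivity scale they obtain the exponent $1/9$, up to logarithms [BCR2].

### 1.2 Setting

Call a Borel function $H:\mathbb R^n\times\mathbb R^n\to\mathbb R$ *admissible* if

* **(A1)** $\inf_yH(p,y)\to\infty$ as $|p|\to\infty$;
* **(A2)** the functions $H(\cdot,y)$ are uniformly bounded and equicontinuous on each bounded set.

A *random Hamiltonian* is a jointly measurable $H(p,y,\omega)$ that satisfies (A1) and (A2) uniformly in $\omega$, and
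$$H(p,y+z,\omega)=H(p,y,\tau_z\omega).$$
Here $(\tau_z)$ is an ergodic measure-preserving group on a complete probability space. After removing a null set, this includes the Hamiltonians of [AS].

Without convexity, minimizers need not exist. We therefore use a larger class of solutions, modelled on [CEG, CD], for which existence always holds. Let $\mathcal S_\mu$ be the set of locally Lipschitz $w:\mathbb R^n\to\mathbb R$ with $\operatorname{ess\,sup}H(Dw,\cdot)<\mu$. Put
$$\mu_*=\inf\{\mu:\mathcal S_\mu\neq\emptyset\},\qquad d_\mu(x,y)=\sup_{w\in\mathcal S_\mu}\big(w(y)-w(x)\big)\quad(\mu>\mu_*).$$

A function $u\in C(U)$ is a *generalized subminimizer* if $u-d_\mu(z,\cdot)$ attains its maximum over $\overline V$ on $\partial V$, for all $\mu>\mu_*$, all open $V\Subset U$ and all $z\notin V$. It is a *generalized superminimizer* if $u+d_\mu(\cdot,z)$ always attains its minimum on $\partial V$. *Generalized minimizers* are both.

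Call $H$ *centered* if $H(0,y)=\inf H$ for every $y$.

**Proposition 1.** *Let $H$ be admissible.*

*(a) Absolute sub- and superminimizers are generalized sub- and superminimizers, respectively.*

*(b) Every $g\in C(\partial U)$ is the boundary value of a generalized minimizer in $C(\overline U)$.*

*(c) The converse of (a) holds if $H$ is centered and quasiconvex in $p$.*

### 1.3 New results

Define $\overline H$ by the same formula as in [AS]:
$$\overline H(p)=\inf\Big\{\operatorname*{ess\,sup}_yH(p+D\phi(y),y,\omega):\ \phi\text{ Lipschitz},\ \phi(y)=o(|y|)\text{ at infinity}\Big\}.\tag{1}$$

**Theorem A.** *For every random Hamiltonian, the following holds on one event of full probability. The function $\overline H$ is deterministic, continuous, coercive and quasiconvex. If $u^\varepsilon$ are locally uniformly bounded generalized subminimizers for $H^\varepsilon$ in $U$, then $\limsup_{\varepsilon\to0}u^\varepsilon$ and all subsequential locally uniform limits are absolute subminimizers for $\overline H$. The symmetric statement holds for superminimizers.*

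In contrast, homogenization of nonconvex Hamilton–Jacobi equations can fail [Z].

Let $F=F(p)$ be continuous, coercive and quasiconvex, and put $K_\mu=\{F\le\mu\}$. We use the following rectifiability condition in the Hausdorff distance $d_{\mathcal H}$.

* **(R)** There is a continuous strictly increasing $\theta:(\min F,\infty)\to\mathbb R$ such that $d_{\mathcal H}(K_\mu,K_\nu)\le\theta(\nu)-\theta(\mu)$ for $\mu<\nu$.

For a compact convex set $K$, let $\operatorname{width}K=\min_{|e|=1}\max_{p,q\in K}(p-q)\cdot e$. This vanishes exactly when $K$ has empty interior.

**Theorem B.** *Let $F$ satisfy (R). Let $u,v\in C(\overline U)$ be an absolute subminimizer and an absolute superminimizer for $F$, with $u\le v$ on $\partial U$. Then*
$$u-v\le\tfrac12\operatorname{diam}(U)\,\operatorname{width}(\operatorname{argmin}F).$$

Equality occurs at the origin for $F=(|p|-1)_+$, $U=B_1$ and $u=-v=1-|x|$.

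**Theorem C.** *Suppose $\overline H$ satisfies (R). Almost surely, for every $g\in C(\partial U)$, any family of generalized minimizers $u^\varepsilon\in C(\overline U)$ for $H^\varepsilon$ with boundary value $g$ is precompact. Its limit points as $\varepsilon\to0$ are absolute minimizers for $\overline H$, and any two differ by at most $\frac12\operatorname{diam}(U)\operatorname{width}(\operatorname{argmin}\overline H)$. In particular, if $\operatorname{argmin}\overline H$ has empty interior, then $u^\varepsilon$ converges uniformly to the unique absolute minimizer with boundary value $g$.*

*Condition (R) holds in each of the following cases.*

*(i) $H$ is convex in $p$.*

*(ii) $\inf_{|p|\ge r,\,y,\,\omega}H>0$ for every $r>0$, and for some $\alpha>0$ we have $H(sp,y,\omega)\le s^\alpha H(p,y,\omega)$ for $0\le s\le1$. In this case $\operatorname{argmin}\overline H=\{0\}$.*

Theorems A and C(i) contain the two theorems of [AS]. Theorem B contains the comparison theorem of [ACJS].

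Call an admissible $H$ *$\kappa$-homogeneous* if it is positively $1$-homogeneous in $p$ and $\kappa^{-1}|p|\le H\le\kappa|p|$. Then $\mu_*=0$ and $d_\mu=\mu\rho$, where $\rho:=d_1$ satisfies
$$\kappa^{-1}|x-y|\le\rho(x,y)\le\kappa|x-y|.$$
One example is $(p\cdot a(y)p)^{1/2}$ with $a$ measurable and uniformly elliptic. Another is $p\cdot a(y)p/(2|p|)$, which is nonconvex when $a$ is sufficiently anisotropic.

**Theorem D.** *Let $H_1,H_2$ be $\kappa$-homogeneous, with distances $\rho_1,\rho_2$. Let $u_i\in C(\overline U)$ be generalized minimizers for $H_i$ with the same Lipschitz boundary value $g$. Then*
$$\|u_1-u_2\|_\infty\le C(\kappa)\operatorname{Lip}(g)\,(\operatorname{diam}U)^{2/3}\Big(\max_{\overline U\times\overline U}|\rho_1-\rho_2|\Big)^{1/3}.$$
*The exponent $1/3$ is optimal, even for continuous convex Hamiltonians, a fixed planar rectangle and linear $g$.*

We say that $H$ has *unit range of dependence* if there are complete $\sigma$-algebras $\mathcal F(O)$, increasing in the open set $O$, with two properties. The restriction of $H$ to $y\in O$ is Borel$\,\otimes\,\mathcal F(O)$-measurable, and $\mathcal F(O),\mathcal F(O')$ are independent when $\operatorname{dist}(O,O')\ge1$.

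**Theorem E.** *Let $H$ be $\kappa$-homogeneous and $g$ Lipschitz. Let $u^\varepsilon$ and $u$ be the generalized minimizers for $H^\varepsilon$ and $\overline H$ with boundary value $g$. There is $C=C(n,\kappa,U)$ such that the following hold for $0<\varepsilon\le\frac12$.*

*(i) If $H$ is $\mathbb Z^n$-periodic, then $\|u^\varepsilon-u\|_\infty\le C\operatorname{Lip}(g)\,\varepsilon^{1/3}$.*

*(ii) If $H$ is a random Hamiltonian with unit range of dependence, then for all $s\ge1$,*
$$\mathbb P\Big[\|u^\varepsilon-u\|_\infty>C\operatorname{Lip}(g)\,(s\varepsilon|\log\varepsilon|)^{1/6}\Big]\le\varepsilon^s.$$

**Scope.** Condition (R) cannot simply be deleted. Suppose $F\equiv\mu$ on an open ball $B\ni p$. Then $u=p\cdot x+\varphi$ is an absolute minimizer for every $C^1$-small $\varphi\in C_c^\infty(U)$. Indeed, if $v$ were a better competitor on $V$, separating $B$ from $\{F<\mu\}$ would give $\xi$ with $\xi\cdot D(u-v)>0$ a.e. in $V$, although $\int_VD(u-v)=0$.

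So continuity of $\mu\mapsto K_\mu$ is necessary for uniqueness. I do not know whether locally finite length is necessary. I also do not claim that the exponents in Theorem E are optimal.

## 2. Distances without convexity

Replacing $u$ by $-u$ and $H$ by $H(-p,y)$ exchanges sub- and superminimizers and transposes $d_\mu$. We use this symmetry without comment.

Two Lipschitz functions have the same gradient a.e. on the set where they agree. Hence $\mathcal S_\mu$ contains every locally Lipschitz function that agrees at each point with one of finitely many given members of $\mathcal S_\mu$. In particular, it is closed under finite maxima and minima. This property replaces convexity. See [GP] for the use of such distances in relaxation theory.

* **(D1)** $d_\mu$ satisfies the triangle inequality, and $|d_\mu(x,y)|\le L_\mu|x-y|$. Also $d_\mu\uparrow d_\nu$ locally uniformly as $\mu\uparrow\nu$.
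* **(D2)** For $\mu<\nu$ there is $\delta>0$ with $d_\nu(x,y)\ge d_\mu(x,y)+\delta|x-y|$. For each $A$, we have $d_\mu(x,y)\ge A|x-y|$ when $\mu$ is large.
* **(D3)** On compact sets, $d_\mu(z,\cdot)$ and $-d_\mu(\cdot,z)$ are uniform limits of members of $\mathcal S_\mu$ that vanish at $z$.
* **(D4)** If a bounded open set $V$ contains exactly one of $x,y$, then $d_\mu(x,y)=d_\mu(x,z)+d_\mu(z,y)$ for some $z\in\partial V$.

In (D1), $L_\mu$ is a bound for $|p|$ on $\{H\le\mu\}$. Property (D2) follows from (A2), by adding small linear functions and by testing with linear functions. Property (D3) follows by taking finite maxima or minima.

To prove (D4), write $d=d_\mu$. We may assume $x,y\notin\partial V$. If (D4) fails, there is $\eta>0$ with $d(x,\cdot)+d(\cdot,y)>d(x,y)+3\eta$ on $\partial V$. By (D3) there are $w_1,w_2\in\mathcal S_\mu$ with
$$w_1(x)=0,\qquad w_2(y)=d(x,y)+\eta,\qquad w_2<w_1\text{ on }\partial V.$$
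Let $O$ be whichever of $V$ and $\mathbb R^n\setminus\overline V$ contains $x$. Put $w=\min(w_1,w_2)$ in $O$ and $w=w_2$ elsewhere. Then $w\in\mathcal S_\mu$ and $w(y)-w(x)>d(x,y)$, a contradiction.

**Proof of Proposition 1(a).** Suppose $u\le c+d_\mu(z,\cdot)$ on $\partial V$, where $z\notin V$. Choose $w\in\mathcal S_\mu$ with $w(z)=0$ and $w\ge d_\mu(z,\cdot)-\eta$ on $\overline V$. The set $W=\{x\in V:u>w+c+2\eta\}$ is compactly contained in $V$.

Subminimality gives $\operatorname{ess\,sup}_WH(Du,\cdot)<\mu$. Therefore the function equal to $u-c-2\eta$ on $W$ and to $w$ elsewhere lies in $\mathcal S_\mu$. It vanishes at $z$, so it is at most $d_\mu(z,\cdot)$. Thus $u\le c+2\eta+d_\mu(z,\cdot)$ in $V$. Let $\eta\to0$. ∎

**Two estimates.** Let $u$ be a generalized subminimizer with $|u|\le M$ on $\overline B(x,r)\subset U$. Choose $\mu$ in (D2) for $A=2M/r$. Comparison in the punctured ball gives
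$$u(y)-u(x)\le L_\mu|y-x|\qquad(y\in B(x,r)).\tag{2}$$

Suppose next that $u\in C(\overline U)$ and $u\le g$ on $\partial U$. By exhaustion, comparison also holds with $V=U$. By (D2), for every $\eta>0$ and all large $\mu$,
$$u\le g(z)+\eta+d_\mu(z,\cdot)\quad\text{on }\overline U,\quad\text{for all }z\in\partial U.\tag{3}$$
The constants in (2) and (3) are the same for all the rescaled Hamiltonians $H^\varepsilon$.

**Proof of Proposition 1(b).** We use Perron's method, as in [CDP]. First let $\psi=c-d_\mu(\cdot,z)$ and $\phi=c'+d_\nu(z',\cdot)$. We claim that $\psi-\phi$ attains its maximum on the boundary of every bounded open $V$ with $z,z'\notin V$.

Take $x\in V$. If $\nu\le\mu$, then (D4) for $(x,z)$ gives $y\in\partial V$ with
$$\psi(y)-\psi(x)=d_\mu(x,y)\ge\phi(y)-\phi(x).$$
If $\nu\ge\mu$, then (D4) for $(z',x)$ gives $y\in\partial V$ with
$$\phi(x)-\phi(y)=d_\nu(y,x)\ge\psi(x)-\psi(y).$$
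This proves the claim.

Let $u$ be the supremum of all generalized subminimizers in $C(\overline U)$ that are at most $g$ on $\partial U$. This class is closed under maxima. By the claim it contains $g(z)-\eta-d_\mu(\cdot,z)$ for $z\in\partial U$, $\eta>0$ and large $\mu$. By (2) and (3), $u$ is continuous on $\overline U$ and equals $g$ on $\partial U$. It therefore belongs to the class.

If $u$ is not a generalized superminimizer, there are $\psi$ as above and a nonempty open $W\Subset U$ with $z\notin W$, $\psi>u$ in $W$ and $\psi=u$ on $\partial W$. Define $\tilde u=\psi$ in $W$ and $\tilde u=u$ elsewhere.

Suppose $\tilde u\le\phi$ on $\partial V$, where $V\Subset U$ and $z'\notin V$. Then $u\le\phi$ in $\overline V$. Hence $\psi\le\phi$ on $\partial(V\cap W)$, and by the claim also in $V\cap W$. So $\tilde u$ belongs to the class, contradicting the definition of $u$. ∎

## 3. Slopes and rays

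In this section $H$ is centered, so $\mu_*=\inf H$. For $\mu>\mu_*$ choose $c_\mu>0$ with $\sup_{|p|\le c_\mu,\,y}H<\mu$. Then $d_\mu(x,y)\ge c_\mu|x-y|$. The distance is also local in the following sense.

* **(D5)** If $w$ is Lipschitz on $B(x,R)$ with $\operatorname{ess\,sup}_{B(x,R)}H(Dw,\cdot)<\mu$, then $w(y)-w(x)\le d_\mu(x,y)$ whenever $|y-x|\le Rc_\mu/(c_\mu+L_\mu)$.

To see this, test the definition of $d_\mu$ with $\big(\min\{w-w(x),\,c_\mu(R-|\cdot-x|)\}\big)_+$, extended by zero.

A *$\mu$-path* is a map $\gamma:[0,T]\to\mathbb R^n$ with $d_\mu(\gamma(s),\gamma(s'))\le s'-s$ for $s\le s'$. These paths are $c_\mu^{-1}$-Lipschitz, and concatenations and uniform limits of them are again $\mu$-paths. A $\mu$-path is also a $\nu$-path for $\nu\le\mu$.

Applying (D4) to $\{d_\mu(x,\cdot)<\frac12d_\mu(x,y)\}$ produces a midpoint between $x$ and $y$. Dyadic subdivision then gives a *geodesic*, that is, a $\mu$-path from $x$ to $y$ with $T=d_\mu(x,y)$.

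Define the *slope* of a continuous function $w$ by
$$Sw(x)=\inf\{\mu>\mu_*:\ w(y')-w(y)\le d_\mu(y,y')\text{ for all }y,y'\text{ near }x\}.$$
It is upper semicontinuous and has two elementary properties, the second by (D2).

* **(S1)** If $\gamma$ is a $\mu$-path and $Sw(\gamma(s))<\mu$ for $0<s<T$, then $w(\gamma(s))-s$ is nonincreasing.
* **(S2)** If $w(y')-w(y)\ge d_\mu(y,y')$ for pairs $y\ne y'$ arbitrarily near $x$, then $Sw(x)\ge\mu$.

The next lemma is a form of the increasing slope estimate of [CEG].

**Lemma 2.** *Let $u\in C(\overline U)$ be a generalized subminimizer, and let $x\in U$ satisfy $Su(x)\ge\nu>\mu_*$. Then there is a $\nu$-path $\gamma$ from $x$ to $\partial U$, lying in $U$ until its endpoint, along which $u(\gamma(s))-s$ is nondecreasing. For a superminimizer the same holds with a path from $\partial U$ to $x$.*

*Proof.* Fix $\nu_0\in(\mu_*,\nu)$ and $r>0$ with $\operatorname{dist}(x,\partial U)>2r/c_{\nu_0}$. For $\mu\in(\nu_0,\nu)$ there are $y,y'$ arbitrarily near $x$ with $u(y')-u(y)>d_\mu(y,y')$.

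Let $V=\{0<d_\mu(y,\cdot)<r\}$. The maximum of $u-d_\mu(y,\cdot)$ over $\overline V$ exceeds $u(y)$. It is therefore attained at some $z$ with $d_\mu(y,z)=r$, and $u(z)\ge u(y)+r$. Points $z'$ on a geodesic from $y$ to $z$ satisfy $u(z)-u(z')\ge d_\mu(z',z)$, so $Su(z)\ge\mu$.

Letting $y\to x$ and $\mu\uparrow\nu$, we obtain $x_1\in U$ with
$$d_\nu(x,x_1)=r,\qquad u(x_1)\ge u(x)+r,\qquad Su(x_1)\ge\nu.$$
Repeat this step until the distance to $\partial U$ is at most $2r/c_{\nu_0}$. That takes at most $(\operatorname{osc}u)/r$ steps. Join consecutive points by geodesics, let $r\to0$ using Arzelà–Ascoli, and stop the limiting path when it first meets $\partial U$. ∎

**Proof of Proposition 1(c).** Let $u$ be a generalized subminimizer. It is locally Lipschitz by (2). Let $v\le u$ be a competitor on $V$, and take $\nu>\mu>\operatorname{ess\,sup}_VH(Dv,\cdot)$. By (D1) and (D2), $d_\mu\le kd_\nu$ for some $k<1$. By (D5), $v$ increases at rate at most $k$ along $\nu$-paths in $V$.

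If $Su(x)\ge\nu$ at some $x\in V$, then Lemma 2, applied in $V$, gives a path to $\partial V$ along which $u-v$ strictly increases. This is impossible, since $u-v\ge0$ and $u-v=0$ on $\partial V$. Thus $Su<\nu$ in $V$.

On a small closed ball $Q$ about any point of $V$ we therefore have $u=\min_{z\in Q}(u(z)+d_\nu(z,\cdot))$. By (D3), $u$ is a uniform limit on $Q$ of members of $\mathcal S_\nu$. Their gradients converge weakly, and the sets $\{H(\cdot,y)\le\nu\}$ are closed and convex. Mazur's lemma gives $H(Du,\cdot)\le\nu$ a.e. Let $\nu$ decrease to $\operatorname{ess\,sup}_VH(Dv,\cdot)$. ∎

Any continuous, coercive, quasiconvex $F(p)$ becomes centered after a translation in $p$. This amounts to subtracting a linear function from $u$, so Proposition 1(c) applies to $F$. Testing with linear functions and mollifying shows that its distances are
$$d_\mu(x,y)=\sup\{p\cdot(y-x):F(p)<\mu\}.\tag{4}$$

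## 4. Proof of Theorem A

**Step 1: convergence of the distances.** This is the standard subadditive argument. Let $X$ be the compact metric space of $L_\mu$-Lipschitz functions vanishing at $0$, with locally uniform convergence. The map $(w,y)\mapsto Dw(y)$ has a Borel version. By Fubini's theorem, $\{(w,\omega)\in X\times\Omega:w\in\mathcal S_\mu(\omega)\}$ is product measurable. The measurable projection theorem shows that $\mu_*$ and $d_\mu(x,y)$ are random variables. Since $\mu_*$ is translation invariant, it is a.s. constant.

Fix a rational $\mu>\mu_*$. Kingman's theorem for rational $z$, together with (D1), gives a.s.
$$d_\mu(0,z)=\bar d_\mu(z)+o(|z|),$$
where $\bar d_\mu$ is positively homogeneous. By (D1) the limit is translation invariant, hence deterministic. Taking expectations shows that it is subadditive. Thus $\bar d_\mu$ is the support function of a nonempty compact convex set $C_\mu$.

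For $\eta>0$, let $E_N$ be the event that $|d_\mu(0,z)-\bar d_\mu(z)|\le\eta|z|+N$ for all $z$. By the ergodic theorem for $\mathbb Z^n$, the set $\{k\in\mathbb Z^n:\tau_k\omega\in E_N\}$ has density $\mathbb P(E_N\mid\mathcal I)$, where $\mathcal I$ is the $\mathbb Z^n$-invariant $\sigma$-algebra. This density tends to $1$ a.s. as $N\to\infty$. So for some $N$ and all large $R$, every point of $B_R$ is within $\eta R$ of such a $k$. Using (D1) and letting $\eta\to0$, we get a.s.
$$\sup_{x,y\in B_R}|d_\mu(x,y)-\bar d_\mu(y-x)|=o(R).\tag{5}$$
Fix $\omega$ such that (5) holds for all rational $\mu>\mu_*$.

**Step 2: identification of $\overline H$.** We claim that
$$\overline H(p)=\inf\{\mu\in\mathbb Q:\ \mu>\mu_*,\ p\in C_\mu\}.\tag{6}$$
If $\overline H(p)<\mu$, then $\mathcal S_\mu$ contains a function $p\cdot y+o(|y|)$, so $p\in C_\mu$.

Conversely, let $p\in C_\mu$ and let $\nu>\mu$ be rational. Put $m(z,y)=d_\nu(z,y)-p\cdot(y-z)$. By (D2) and (5), there is $\delta>0$ such that, for every $\eta>0$,
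$$m(z,y)\ge\delta|y-z|-\eta(|y|+|z|)-C_\eta.\tag{7}$$
Also $m(z,y)\le C_0$ when $|y-z|\le\sqrt n$. Let $Q_z=\overline B(z,N+|z|/2)$. By (7) with $\eta=\delta/10$, we can choose $N>\sqrt n$ so that $m(z,\cdot)>C_0+1$ on $\partial Q_z$ for every $z$.

For $z\in\mathbb Z^n$, use (D3) to choose $w_z\in\mathcal S_\nu$ with $d_\nu(z,\cdot)-1\le w_z\le d_\nu(z,\cdot)$ on $Q_z$. Set
$$w(y)=\min\{p\cdot z+w_z(y):\ z\in\mathbb Z^n,\ y\in Q_z\}.$$
Then $w(y)\le p\cdot y+C_0$, so the term with index $z$ is inactive near $\partial Q_z$. The balls $Q_z$ form a locally finite family. Hence $w$ is locally a minimum of finitely many members of $\mathcal S_\nu$, and $H(Dw,\cdot)\le\nu$ a.e.

By (7), $w(y)-p\cdot y\ge-2\eta|y|-C_\eta-1$ for every $\eta\le\delta$. So $w-p\cdot y$ is allowed in (1), and $\overline H(p)\le\nu$. This proves (6).

By (D2), $C_\mu\subset\operatorname{int}C_\nu$ for $\mu<\nu$. Therefore $\{\overline H<\nu\}=\bigcup_{\mu<\nu}C_\mu$ is open. For $\nu\ge\mu_*$, the set $\{\overline H\le\nu\}=\bigcap_{\mu>\nu}C_\mu$ is nonempty, compact and convex. Taking $\phi=0$ in (1) shows that $\overline H$ is finite. Thus $\overline H$ has the stated properties, and $\min\overline H=\mu_*$.

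**Step 3: passage to the limit.** The distances of $H^\varepsilon$ are $\varepsilon d_\mu(x/\varepsilon,y/\varepsilon)$. By (5) they converge locally uniformly to $\bar d_\mu(y-x)$ for rational $\mu$.

By (2), the $u^\varepsilon$ are locally equi-Lipschitz. Every subsequential limit satisfies comparison from above with $\bar d_\mu(\cdot-z)$. So does the supremum of all these limits, which is $\limsup u^\varepsilon$.

As rational $\mu\uparrow\nu$, the functions $\bar d_\mu$ converge locally uniformly to the distance (4) of $\overline H$ at level $\nu$. The limits are therefore generalized subminimizers for $\overline H$. Proposition 1(c) completes the proof. ∎

## 5. The comparison principle

Let $H$ be centered and let $v\in C(\overline U)$ be a generalized superminimizer. For $\nu>\mu_*$ define
$$v^\nu(x)=\inf_\gamma\ \max_{0\le s\le T}\big[v(\gamma(s))+T-s\big].$$
The infimum is over $\nu$-paths $\gamma:[0,T]\to\overline U$, with $T\ge0$, from $\partial U$ to $x$.

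This is a version of the patching construction of [CGW, ACJS]. In those papers it removes small gradients. Here we use all levels $\nu$ at once.

**Lemma 3.**

*(a) The infimum is attained. The function $v^\nu$ is continuous on $\overline U$ and nondecreasing in $\nu$. It satisfies $v^\nu\ge v$, with equality on $\partial U$.*

*(b) An optimal path for $x$ satisfies $v^\nu(\gamma(s))\le v^\nu(x)-(T-s)$.*

*(c) $Sv^\nu\le\max\{\nu,Sv\}$, and $v^\nu=v$ wherever $Sv\ge\nu$. Consequently, for $\nu'>\nu$,*
$$v^{\nu'}(x)>v^\nu(x)\quad\Longrightarrow\quad Sv^\nu(x)<\nu'.\tag{8}$$

*(d) $v^\nu-v\le L_\nu\operatorname{diam}U$. If $H=F(p)$ is quasiconvex, then $v^\nu-v\le\frac12\operatorname{diam}(U)\operatorname{width}K_\nu$.*

*(e) $v^\nu$ is a generalized superminimizer.*

*Proof.* (a), (b). The term $s=0$ bounds the duration of nearly optimal paths, so Arzelà–Ascoli gives an optimal one. Restricting it to $[0,s]$ gives (b). The order properties and boundary values are immediate.

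If $\gamma$ is any $\nu$-path in $\overline U$ from $y$ to $x$, concatenation and $v^\nu(y)\ge v(y)$ give
$$v^\nu(x)-v^\nu(y)\le T+\max_s\big[v(\gamma(s))-v(y)-s\big].\tag{9}$$
For straight segments in $\overline U$, this gives a uniform modulus of continuity. If a segment leaves $\overline U$, use its first and last boundary points, where $v^\nu=v$. This proves continuity.

(c) Let $\mu>\max\{\nu,Sv(x)\}$. Apply (9) to $\mu$-geodesics between points near $x$. By (S1) the maximum in (9) is zero, so $Sv^\nu(x)\le\mu$. If $Sv(x)\ge\nu$, the path of Lemma 2 shows that $v^\nu(x)\le v(x)$. Finally, the hypothesis of (8) implies $v^{\nu'}(x)>v(x)$, hence $Sv(x)<\nu'$.

(d) Fix $x\in U$ and a unit vector $e$. Let $y$ be a point of the closed set $\partial U\cup\{Sv\ge\nu\}$ nearest to $x$ on the line $x+\mathbb Re$. Then $|x-y|\le\frac12\operatorname{diam}U$ and $v^\nu(y)=v(y)$. Moreover $Sv<\nu$ strictly between $x$ and $y$.

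Traverse the segment as a $\nu$-path from $y$ to $x$ in time $T$, and from $x$ to $y$ in time $T'$. By (9) and (S1),
$$v^\nu(x)\le v(y)+T\le v(x)+T+T'.$$
We can always take $T=T'=L_\nu|x-y|$. For $H=F$, choose $e$ to realize the width of $K_\nu$. Then (4) allows $T+T'\le|x-y|\operatorname{width}K_\nu$.

(e) Suppose $v^\nu+d_\mu(\cdot,z)$ attains its minimum over $\overline V$ at $x\in V$, where $z\notin V$. It suffices to find a $\mu$-path from $\partial U$ to $x$ with $v^\nu(\gamma(s))\le v^\nu(x)-(T-s)$. Indeed, on such a path $v^\nu+d_\mu(\cdot,z)$ is at most its value at $x$, and the path meets $\partial V$.

If $\mu\le\nu$, use (b). If $\mu>\nu$, then points $y$ near $x$ on a $\mu$-geodesic from $x$ to $z$ satisfy $v^\nu(y)-v^\nu(x)\ge d_\mu(x,y)$. By (S2) and (c), $Sv(x)\ge\mu$, and hence $v^\mu(x)=v^\nu(x)$. Now use (b) at level $\mu$, together with $v^\nu\le v^\mu$. ∎

**Proof of Theorem B.** We may assume $F$ is centered. We prove that
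$$u\le v^{\nu_0}\qquad\text{for every }\nu_0>\min F.$$
The theorem then follows from Lemma 3(d) as $\nu_0\downarrow\min F$.

Suppose $\max(u-v^{\nu_0})=3\eta>0$. An optimal path for $v^\Lambda(x)$ starting at $z\in\partial U$ gives $v^\Lambda(x)\ge v(z)+d_\Lambda(z,x)$. By (3), we can therefore fix $\Lambda>\nu_0$ with $u\le v^\Lambda+\eta$.

By (R) and (4), $d_\nu$ is given by the support function of $K_\nu$. After an increasing affine change of $\theta$, we have $\theta(\nu_0)=0$ and
$$d_{\nu'}\le\big(1+\theta(\nu')-\theta(\nu)\big)d_\nu\qquad(\nu_0\le\nu\le\nu'\le\Lambda).\tag{10}$$
Slowing a $\nu$-path by this factor gives a $\nu'$-path. Optimal durations are bounded, so $0\le v^{\nu'}-v^\nu\le C(\theta(\nu')-\theta(\nu))$. In particular, $v^\nu(x)$ is jointly continuous.

Choose $t>0$ with $t\theta(\Lambda)\le\eta$. Let $(x,\nu)$ maximize
$$u(x)-v^\nu(x)+t\theta(\nu)\qquad\text{over }\overline U\times[\nu_0,\Lambda].$$
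Then $u(x)-v^\nu(x)\ge2\eta$, so $x\in U$ and $\nu<\Lambda$. Along an optimal path $\gamma$ for $v^\nu(x)$, maximality and Lemma 3(b) give
$$u(x)-u(\gamma(s))\ge v^\nu(x)-v^\nu(\gamma(s))\ge T-s.$$
Thus $Su(x)\ge\nu$ by (S2). Lemma 2 provides a $\nu$-path $\sigma$ from $x$ to $\partial U$ with $u(\sigma(s))\ge u(x)+s$.

Put $e(s)=v^\nu(\sigma(s))-v^\nu(x)-s$ and $k_0=\theta(\Lambda)-\theta(\nu)>0$. For $k\in[0,k_0]$, define $\nu'$ by $\theta(\nu')=\theta(\nu)+k$. Maximality gives
$$v^{\nu'}(\sigma(s))\ge v^\nu(x)+s+tk.\tag{11}$$
Taking $k=0$ shows that $e\ge0$.

If $e(s)<tk$, then (11) gives $v^{\nu'}>v^\nu$ at $\sigma(s)$. By (8), $Sv^\nu(\sigma(s))<\nu'$. By (10), the upper right Dini derivative then satisfies $D^+e(s)\le k$. Consequently
$$D^+e(s)\le e(s)/t\qquad\text{whenever }e(s)<tk_0.$$
Since $e$ is continuous and $e(0)=0$, Gronwall's lemma gives $e\equiv0$. At the endpoint of $\sigma$ on $\partial U$ we get $u-v=u-v^\nu\ge2\eta$, a contradiction. ∎

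**Proof of Theorem C.** Estimates (2) and (3), and their versions for superminimizers, make the $u^\varepsilon$ bounded and equicontinuous on $\overline U$. Theorems A and B give the assertions about limit points.

In case (ii), formula (1) gives $\overline H\ge0$ and $\overline H(sp)\le s^\alpha\overline H(p)$. Hence
$$K_\mu\subset K_\nu\subset(\nu/\mu)^{1/\alpha}K_\mu\qquad(0<\mu<\nu).$$
So $\mu\mapsto K_\mu$ is locally Lipschitz, which implies (R). If $\overline H(p)=0$, then for every $r>0$ some function $p\cdot y+o(|y|)$ is $r$-Lipschitz. Thus $p=0$.

In case (i), formula (1) shows that $\overline H$ is convex. After translations we have $\overline H(0)=\min\overline H=0$, and the same inclusions hold with $\alpha=1$. ∎

## 6. Proof of Theorem D

### 6.1 The estimate

We use the maxima and minima over balls of Armstrong and Smart [ASm]. The new ingredient is to treat each dyadic range of slopes separately, with its own radius.

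Write $u=u_1$ and $v=u_2$. Slopes and paths for $u$ refer to $H_1$, and those for $v$ and $v^\nu$ refer to $H_2$. By scaling and adding a constant, assume $\operatorname{diam}U=1$, $\operatorname{Lip}(g)\le1$ and $0\le g\le1$. Let $\mathcal E\in(0,\kappa]$ be any upper bound for $|\rho_1-\rho_2|$ on $\overline U\times\overline U$. By symmetry it suffices to prove $u-v\le C\mathcal E^{1/3}$.

Put $\Lambda=\kappa^3$. For $z\in\partial U$, comparison gives
$$u\le g(z)+\kappa\rho_1(z,\cdot)\le g(z)+\Lambda\rho_2(z,\cdot).$$
Hence $u\le v^\Lambda$. Comparison with $\mu\to0$ gives $0\le v\le1$. By Lemma 3(d), $0\le v^\nu\le M:=1+\kappa\Lambda$ for $\nu\le\Lambda$.

Let $0<\lambda\le1/(2M)$ and $f(a)=a-\lambda a^2$. This function is nondecreasing and $1$-Lipschitz on $[0,M]$. Define
$$P(\nu)=\max_{\overline U}\big(u-f(v^\nu)\big).$$
Then $P(\Lambda)\le\lambda M^2$.

**Claim.** Let $A=2\kappa^3$, $0<\nu\le\Lambda/2$ and $r=\sqrt{2A\kappa\mathcal E/(\lambda\nu)}$. Then
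$$P(\nu)\le\max\{P(2\nu),\lambda\}+20A\kappa\nu r.\tag{12}$$

The last term equals $C\sqrt{\nu\mathcal E/\lambda}$, which is summable over $\nu=2^{-j}\Lambda$. Also $v^\nu\to v$ uniformly as $\nu\to0$, by Lemma 3(d). So the claim gives
$$u-v\le u-f(v)\le\lambda M^2+C\sqrt{\mathcal E/\lambda}.$$
Choosing $\lambda=(\mathcal E/\kappa)^{1/3}/(2M)$ proves the estimate.

**Proof of the claim.** Note that $r\ge\mathcal E$. Put
$$w=v^\nu,\qquad b=\max\{P(2\nu),\lambda\},\qquad G=\{u-f(w)>b\}.$$
On $\partial U$ we have $u-f(w)=\lambda g^2\le b$, so $G$ is an open subset of $U$.

*Step 1: both functions have slope $O(\nu)$ in $G$.* In $G$ we have $v^{2\nu}>w$. By (8), $Sw<2\nu$, so $w$ is locally $2\kappa\nu$-Lipschitz there.

Suppose $Su\ge2\kappa^2\nu$ at a point of $G$. The corresponding path from Lemma 2 has Euclidean speed at most $1/(2\kappa\nu)$. Hence $u-f(w)$ is nondecreasing along it while it remains in $G$. It can therefore never leave $G$, although it reaches $\partial U$. This is a contradiction.

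So $u$ and $w$ are both locally $A\nu$-Lipschitz in $G$. In particular,
$$u(z)-f(w(z))-b\le2A\nu\operatorname{dist}(z,\partial G)\qquad(z\in G).\tag{13}$$

*Step 2: an interior maximum.* Suppose (12) fails. Define
$$u^+_r(z)=\max_{\rho_1(z,x)\le r}u(x),\qquad w^-_r(z)=\min_{\rho_2(y,z)\le r}w(y),\qquad\Phi=u^+_r-f(w^-_r).$$
The set $G'=\{z\in G:\operatorname{dist}(z,\partial G)\ge2\kappa r\}$ is compact. By (13), it contains the maximum points of $u-f(w)$. On $G'$, the function $\Phi$ is upper semicontinuous and
$$0\le\Phi-(u-f(w))\le2A\kappa\nu r.$$
Let $z$ maximize $\Phi$ on $G'$. Then $\Phi(z)\ge P(\nu)$, and (13) gives $\operatorname{dist}(z,\partial G)>9\kappa r$.

Compare $u$ with cones with vertex $z$ in the punctured $\rho_1$-ball of radius $2r$. Do the same for $w$ and $\rho_2$, using Lemma 3(e). This gives
$$u^+_{2r}(z)+u(z)\ge2u^+_r(z),\qquad w^-_{2r}(z)+w(z)\le2w^-_r(z).\tag{14}$$
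Lemma 3(b) gives $h:=w(z)-w^-_r(z)\ge\nu r$. Since $w^-_{2r}(z)\le w^-_r(z)-h$, we have
$$2f(w^-_r(z))-f(w(z))-f(w^-_{2r}(z))\ge2\lambda h^2\ge2\lambda\nu^2r^2.\tag{15}$$

*Step 3: two competitors for the maximum.* Let $z^+$ be the midpoint of a $\rho_1$-geodesic from $z$ to a point realizing $u^+_{2r}(z)$. Then $u^+_r(z^+)\ge u^+_{2r}(z)$.

We also have $\rho_2(z,z^+)\le r+\mathcal E$. So there is $z'$ with $\rho_2(z,z')\le\mathcal E$ and $\rho_2(z',z^+)\le r$. It follows that $w^-_r(z^+)\le w(z')\le w(z)+A\kappa\nu\mathcal E$, and thus
$$\Phi(z^+)\ge u^+_{2r}(z)-f(w(z))-A\kappa\nu\mathcal E.$$

Let $z^-$ be the midpoint of a $\rho_2$-geodesic from a point realizing $w^-_{2r}(z)$ to $z$. In the same way,
$$\Phi(z^-)\ge u(z)-f(w^-_{2r}(z))-A\kappa\nu\mathcal E.$$
Both points lie in $G'$. Adding these inequalities and using (14) and (15), we obtain
$$0\ge\Phi(z^+)+\Phi(z^-)-2\Phi(z)\ge2\lambda\nu^2r^2-2A\kappa\nu\mathcal E=2A\kappa\nu\mathcal E>0.$$
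This contradiction proves (12). ∎

### 6.2 Optimality of the exponent

Let $U=(0,1)\times(-1,1)$ and $g(x)=x_1$. Fix a smooth $\beta:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $\beta(0)\beta'(0)\ne0$, and put $a=1+\beta$. For $0<\ell<1$ and $0\le\delta\le\frac12$, let
$$X_\delta=\big(1,\ \delta\ell\,\beta(x_2/\ell)\big),\qquad H_\delta(p,x)=\max\Big\{\frac{|p\cdot X_\delta|}{a(x_2/\ell)},\ |p_2|\Big\}.$$
These Hamiltonians are continuous, convex in $p$, and $\kappa$-homogeneous with an absolute constant $\kappa$.

*The distances are close.* For continuous convex Hamiltonians, the distance is the minimal length in the dual norm. Here that length is
$$\int a|\dot\gamma_1|+|\dot\gamma_2-\delta\ell\beta\dot\gamma_1|,$$
with $a$ and $\beta$ evaluated at $\gamma_2/\ell$.

Every path from $x$ to $y$ has length at least $\|x-y\|_1+\frac12\int\beta|\dot\gamma_1|$. A path that moves horizontally only where $|x_2|\ge\ell$ can achieve length at most $\|x-y\|_1+2\ell$. So minimizing paths satisfy $\int\beta|\dot\gamma_1|\le4\ell$, for every $\delta$.

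The lengths of a path for the parameters $\delta$ and $0$ differ by at most $\delta\ell\int\beta|\dot\gamma_1|$. Therefore
$$|\rho_\delta-\rho_0|\le4\delta\ell^2.\tag{16}$$

*The minimizers are further apart.* Let $\varphi_t$ be the flow of $\dot s=\beta(s)$. Define
$$I=\int_0^1a(\varphi_{\delta(t-x_1)}s)\,dt,\qquad W_\delta(x_1,s)=\frac1I\int_0^{x_1}a(\varphi_{\delta(t-x_1)}s)\,dt,$$
and $u_\delta(x)=W_\delta(x_1,x_2/\ell)$. Then $u_\delta=g$ on $\partial U$. The quantity $I\in[1,2]$ is constant along integral curves of $X_\delta$, and $X_\delta\cdot Du_\delta=a/I$. Taylor expansion gives, in $C^1$,
$$W_\delta=x_1+\delta\,\frac{\beta\beta'}{2a}(s)\,(x_1^2-x_1)+O(\delta^2).\tag{17}$$
For a small fixed $c>0$ and $\delta\le c\ell$, it follows that $|\partial_2u_\delta|\le\frac12$. Hence $H_\delta(Du_\delta,\cdot)=1/I$.

Given $x\in V\Subset U$, consider the maximal arc in $V$ of the integral curve through $x$. Its endpoints lie on $\partial V$, and $u_\delta$ increases along it by its length divided by $I(x)$. By mollification, a competitor with $H_\delta(Dv,\cdot)\le m$ a.e. increases by at most $m$ times that length. So $m\ge1/I(x)$, and $u_\delta$ is an absolute minimizer.

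Take $\delta=c\ell$ and let $\ell\to0$. By (17), $\|u_\delta-u_0\|_\infty\ge c'\ell$. By (16), $|\rho_\delta-\rho_0|\le4c\ell^3$. ∎

## 7. Proof of Theorem E

Regard a periodic Hamiltonian as a random one by a uniform shift. By (1) and (6), $\overline H$ is $\kappa$-homogeneous, and its distance is $\bar\rho(y-x)$ with $\bar\rho=\bar d_1$.

It suffices to prove the following for $R\ge2$ and $s\ge1$:
$$\max_{x,y\in\overline B_R}|\rho(x,y)-\bar\rho(y-x)|\le\begin{cases}C&\text{in case (i)},\\ C\sqrt{sR\log R}&\text{in case (ii), with probability}\ge1-R^{-s}.\end{cases}\tag{18}$$
Indeed, take $R=C/\varepsilon$, multiply by $\varepsilon$, and apply Theorem D.

Estimates of this kind are known in related settings [Bu, K, Al, ACS, TY]. We give a proof for our measurable nonconvex Hamiltonians. It combines a martingale argument as in [K, ACS] with Burago's curve-cutting argument [Bu].

Put $h(z)=\mathbb E\rho(0,z)$. This function is subadditive, and $\bar\rho(z)=\lim_k h(kz)/k\le h(z)$.

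**Step 1: (18) holds with $h$ in place of $\bar\rho$.** In case (i), periodicity and the Lipschitz bound give $|\rho(x,y)-h(y-x)|\le2\kappa\sqrt n$ for every shift.

Consider case (ii), and put $R_0=1+2\kappa^2$. By (D5) and measurable projection, $\rho(x,y)$ is $\mathcal F(B(x,R_0))$-measurable when $|x-y|\le1$.

For a closed set $A$, let $\rho^A(x,y)$ be the infimum of $\sum\rho(x_i,x_{i+1})$ over chains in $A$ from $x$ to $y$ with steps shorter than $1$. It is measurable for $\mathcal F_A:=\mathcal F(A+B_{R_0})$. We have $\rho^A\ge\rho$, with equality when some geodesic stays in $A$.

Fix $z$ and write $T=\rho(0,z)$. For integers $j\ge0$, let $\mathcal B_j=\{\rho(0,\cdot)\le j\}$. Let $A_j$ be the union of the closed unit lattice cubes that meet $\mathcal B_j$. If $A$ is a finite union of such cubes with $0\in\operatorname{int}A$, then
$$\{A_j\subset A\}=\Big\{\inf_{\partial A}\rho^A(0,\cdot)>j\Big\}\in\mathcal F_A.$$
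On this event, $T\wedge j=\rho^A(0,z)\wedge j$. It follows that $\{A_j=A\}\in\mathcal F_A$, and that
$$\mathcal G_j=\{E:\ E\cap\{A_j=A\}\in\mathcal F_A\text{ for all such }A\}$$
is a filtration to which $A_j$ and $T\wedge j$ are adapted.

Let $Y_A=\min\{\rho(x,z):\operatorname{dist}(x,A)\le2R_0+1\}$. Either $Y_A\equiv0$, or it is realized by a geodesic in $\{\operatorname{dist}(\cdot,A)\ge2R_0+1\}$. In both cases $Y_A$ is independent of $\mathcal F_A$. Put $y(A)=\mathbb EY_A$.

The Hausdorff distances between $\mathcal B_j$, $A_j$ and $A_{j+1}$ are bounded by $C$. Moreover $T-T\wedge j=\min_{\mathcal B_j}\rho(\cdot,z)$. Hence $|T-T\wedge j-Y_{A_j}|\le C$, and
$$\big|\mathbb E[T\mid\mathcal G_j]-T\wedge j-y(A_j)\big|\le C,\qquad|y(A_{j+1})-y(A_j)|\le C.$$
So the martingale $\mathbb E[T\mid\mathcal G_j]$ has bounded increments. It starts within $C$ of $\mathbb ET$, because $A_0$ is deterministic. It equals $T$ for $j\ge\kappa|z|$. Azuma's inequality gives
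$$\mathbb P\big[|\rho(0,z)-h(z)|>t\big]\le2\exp\Big(-\frac{t^2}{C(1+|z|)}\Big).$$
Stationarity, a union bound over pairs of lattice points, and the Lipschitz bound complete Step 1.

**Step 2: the difference $h-\bar\rho$.** Put $e(R)=C$ in case (i) and $e(R)=C\sqrt{R\log R}$ in case (ii). Let $|z|\le R$ and $R'=2\kappa^2R$. By Step 1 there is a realization with
$$|\rho(x,y)-h(y-x)|\le e(R')\qquad(x,y\in\overline B_{R'}).$$
In this realization, take a geodesic $\gamma:[0,T]\to\overline B_{R'}$ from $0$ to $2z$.

The Hobby–Rice theorem [HR] says that, for any $m$ integrable functions on $[0,T]$, there is a partition into at most $m+1$ intervals for which the alternating sum of the integrals of each function vanishes. Apply it to the components of $\dot\gamma$ and the constant $1$. We obtain at most $n+2$ subarcs with total duration $T/2$ and displacements $z_i$ summing to $z$. Therefore
$$h(z)\le\sum_ih(z_i)\le\tfrac12T+(n+2)e(R')\le\tfrac12h(2z)+(n+3)e(R').$$
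This last inequality is deterministic. Iterating it gives
$$0\le h(z)-\bar\rho(z)\le(n+3)\sum_{j\ge0}2^{-j}e(2^jR')\le Ce(R).$$
Together with Step 1, this proves (18) and Theorem E. ∎

## References

[Al] K. S. Alexander, Approximation of subadditive functions and convergence rates in limiting-shape results, *Ann. Probab.* 25 (1997).

[ACS] S. N. Armstrong, P. Cardaliaguet, P. E. Souganidis, Error estimates and convergence rates for the stochastic homogenization of Hamilton–Jacobi equations, *J. Amer. Math. Soc.* 27 (2014).

[ACJS] S. N. Armstrong, M. G. Crandall, V. Julin, C. K. Smart, Convexity criteria and uniqueness of absolutely minimizing functions, arXiv:1003.3171.

[ASm] S. N. Armstrong, C. K. Smart, An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions, *Calc. Var. PDE* 37 (2010).

[AS] S. N. Armstrong, P. E. Souganidis, Stochastic homogenization of $L^\infty$ variational problems, arXiv:1109.2853.

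[AS2] S. N. Armstrong, P. E. Souganidis, Stochastic homogenization of level-set convex Hamilton–Jacobi equations, *Int. Math. Res. Not.* (2013).

[BGP] A. Briani, A. Garroni, F. Prinari, Homogenization of $L^\infty$ functionals, *Math. Models Methods Appl. Sci.* 14 (2004).

[BCR1] L. Bungert, J. Calder, T. Roith, Uniform convergence rates for Lipschitz learning on graphs, arXiv:2111.12370.

[BCR2] L. Bungert, J. Calder, T. Roith, Ratio convergence rates for Euclidean first-passage percolation: applications to the graph infinity Laplacian, arXiv:2210.09023.

[Bu] D. Burago, Periodic metrics, *Adv. Soviet Math.* 9 (1992).

[CD] T. Champion, L. De Pascale, Principles of comparison with distance functions for absolute minimizers, *J. Convex Anal.* 14 (2007).

[CDP] T. Champion, L. De Pascale, F. Prinari, $\Gamma$-convergence and absolute minimizers for supremal functionals, *ESAIM Control Optim. Calc. Var.* 10 (2004).

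[CEG] M. G. Crandall, L. C. Evans, R. F. Gariepy, Optimal Lipschitz extensions and the infinity Laplacian, *Calc. Var. PDE* 13 (2001).

[CGW] M. G. Crandall, G. Gunnarsson, P. Wang, Uniqueness of $\infty$-harmonic functions and the eikonal equation, *Comm. PDE* 32 (2007).

[DEZ] L. D'Elia, M. Eleuteri, E. Zappale, Homogenization of supremal functionals in the vectorial case (via $L^p$-approximation), arXiv:2310.01175.

[GP] M. S. Gelli, F. Prinari, The role of intrinsic distances in the relaxation of $L^\infty$-functionals, arXiv:1802.06687.

[HR] C. R. Hobby, J. R. Rice, A moment problem in $L_1$ approximation, *Proc. Amer. Math. Soc.* 16 (1965).

[J] R. Jensen, Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient, *Arch. Ration. Mech. Anal.* 123 (1993).

[JWY] R. Jensen, C. Wang, Y. Yu, Uniqueness and nonuniqueness of viscosity solutions to Aronsson's equation, *Arch. Ration. Mech. Anal.* 190 (2008).

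[K] H. Kesten, On the speed of convergence in first-passage percolation, *Ann. Appl. Probab.* 3 (1993).

[MWZ] Q. Miao, C. Wang, Y. Zhou, Uniqueness of absolute minimizers for $L^\infty$-functionals involving Hamiltonians $H(x,p)$, arXiv:1509.04371.

[TY] H. V. Tran, Y. Yu, Optimal convergence rate for periodic homogenization of convex Hamilton–Jacobi equations, arXiv:2112.06896.

[Z] B. Ziliotto, Stochastic homogenization of nonconvex Hamilton–Jacobi equations: a counterexample, *Comm. Pure Appl. Math.* 70 (2017).
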